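\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{query}[equation]{Q}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\calH{\mathcal H}
\newcommand\calK{\mathcal K}
\newcommand\calE{\mathcal E}
\newcommand\calL{\mathcal L}
\newcommand\calO{\mathcal O}
\newcommand\calV{\mathcal V}
\newcommand\Lcan{\overline{\mathcal L}_{\mathrm{can}}}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\sing{sing}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\End{End}
\renewcommand\Im{\operatorname{Im}}

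\begin{document}
\title{Continuity of the Archimedean Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brosnan and Pearlstein extended the biextension line bundle of two admissible normal functions over any smooth partial compactification, and showed that a jump in the height prevents its metric from extending. We determine exactly when the metric extends. For a normal function paired with itself, it extends continuously near a point if and only if the normal function is non-singular there. Nothing is assumed about the boundary or the local monodromy, and the compactification may have rational singularities. We also find the optimal modulus of continuity. For a general pair there is a second obstruction, which is not topological, and there are no others. The proofs rest on a convergent expansion of the height on a full neighborhood of a normal crossing point.
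\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a connected complex manifold $S$ and a torsion-free integral variation of Hodge structure $\calH$ of weight $-1$ on $S$, with polarization $Q$. A normal function $\nu$ for $\calH$ is an extension $\calV_\nu$ of $\Z$ by $\calH$. Dually, a normal function $\omega$ for $\calH^\vee=\calH^*(1)$ is an extension of $\calH$ by $\Z(1)$. The polarization turns $\nu$ into a normal function $\nu^\vee$ for $\calH^\vee$.

A \emph{biextension variation} of type $(\nu,\omega)$ is a variation of mixed Hodge structure $\calV$, with graded pieces $\Z$, $\calH$, $\Z(1)$, which induces these two extensions. Such variations are the non-vanishing local sections of a holomorphic line bundle $\calL=\calL(\nu,\omega)$. Hain's archimedean height $h(\calV)$ gives this bundle the metric $|\calV|=e^{-h(\calV)}$, and the metrized bundle is additive in $\nu$ and in $\omega$ \cite{Ha90,HR}.

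Let $\bar S$ be a normal complex space containing $S$ as a dense Zariski open subset, and let $\nu$ and $\omega$ be admissible relative to $\bar S$. For smooth $\bar S$, Brosnan and Pearlstein \cite{BP} studied two questions of Hain.

\begin{query}\label{Q1}
Is $\calL$ the restriction of a line bundle on $\bar S$ whose local generators are admissible biextension variations?
\end{query}
\begin{query}\label{Q2}
Can a positive power of $\calL$ be extended in this way so that its metric extends continuously?
\end{query}

They proved that Q\ref{Q1} has a positive answer, and singled out a $\Q$-line bundle $\Lcan$ which is the only candidate for Q\ref{Q2} \cite[Theorem 233, Remark 234]{BP}. On Q\ref{Q2} their results concern a normal crossing boundary with unipotent monodromy. There the metric extends over the smooth points of the boundary. At a crossing, it is obstructed by the asymptotic height pairing $h(t)(\nu,\omega)$. We decide to what extent this obstruction is the only one.

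For $p\in\bar S\setminus S$, the \emph{singularity} $\sing_p(\nu)$ is the image of the class $\cl(\nu)\in H^1(S,\calH_\Z)$ in $\varinjlim H^1(U\cap S,\calH_\Q)$, where $U$ runs over the neighborhoods of $p$. A function $f$ on a complex space is \emph{log-H\"older} if, in local embeddings and for nearby points $x\ne x'$,
\[
 |f(x)-f(x')|\le \frac{C}{\bigl|\log|x-x'|\bigr|}.
\]

\begin{theorem}\label{t.main}
Suppose that $\bar S$ is smooth or, more generally, has rational singularities. For $p\in\bar S\setminus S$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\sing_p(\nu)=0$.
\item[(b)] For some neighborhood $U$ of $p$, a positive power of $\calL(\nu,\nu^\vee)$ has a non-vanishing section $\sigma$ over $U\cap S$ with $\log|\sigma|$ bounded.
\item[(c)] There is such a $\sigma$ which is admissible and for which $\log|\sigma|$ extends to a log-H\"older function on $U$.
\end{enumerate}
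When $\bar S$ is smooth, the section in \textup{(c)} generates a power of $\Lcan$.
\end{theorem}
\begin{proof}
See Theorems \ref{t.nonsing} and \ref{t.converse}.
\end{proof}

The modulus of continuity cannot be improved, even on a curve (Example \ref{ex.sharp}). The theorem fails for some normal surfaces $\bar S$ (Example \ref{ex.cone}).

We turn to an arbitrary pair $(\nu,\omega)$. Let $\calV$ be an admissible biextension variation defined near $p$, for instance a generator of a power of $\Lcan$. A \emph{test curve} at $p$ is a germ $\phi:(\Delta,0)\to(\bar S,p)$ with $\phi(\Delta^*)\subset S$. By \cite[Theorem 76]{BP}, applied after a finite cover of the disk,
\[
 h(\calV)(\phi(u))=-\mu_\phi\log|u|+c_\phi+o(1),
\]
where $\mu_\phi$ depends only on the monodromy and $c_\phi$ is the limit height of the nilpotent orbit of $\phi^*\calV$.

\begin{theorem}\label{t.pair}
Let $\bar S$ be any normal space. Then $h(\calV)$ is bounded near $p$ if and only if $\mu_\phi=0$ for every test curve at $p$. In this case, the set of limit values of $h(\calV)$ at $p$ is the closure of the set of all $c_\phi$. Hence $h(\calV)$ extends continuously to $p$ if and only if $\mu_\phi=0$ for all $\phi$ and $c_\phi$ is independent of $\phi$.
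\end{theorem}
\begin{proof}
See \S\ref{s.boundary}.
\end{proof}

The second condition does not follow from the first. Example \ref{ex.second} gives variations on a fixed local system over $\Delta^{*2}$, all with vanishing asymptotic height pairing, such that the metric extends for some and not for others. So for general pairs no criterion in terms of the local systems alone can answer Q\ref{Q2}.

\subsection{Applications}

\subsection*{Griffiths--Green Program}
Let $L$ be a very ample line bundle on a smooth projective variety $X$ of dimension $2n$, and let $\zeta$ be a primitive, non-torsion integral Hodge class of degree $2n$. For each $d>0$, the class $\zeta$ gives an admissible normal function $\nu_\zeta$ on the locus of smooth members of $|L^d|$. By \cite[Theorem 1.3]{BFNP}, the Hodge conjecture holds if and only if every such $\nu_\zeta$ has a singularity on $|L^d|$ for some $d$. In \cite{BP} it is deduced that the conjecture forces the metric not to extend over a resolution of the discriminant. Theorem \ref{t.main} gives an equivalence on the projective space itself.

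\begin{corollary}
The Hodge conjecture holds if and only if, for every $(X,L,\zeta)$, there is a $d$ such that the metric of $\Lcan(\nu_\zeta,\nu_\zeta^\vee)$ does not extend continuously over $|L^d|$.
\end{corollary}

\subsection*{Ceresa Cycle}
De Jong and Shokrieh \cite[Theorem B]{dJS} proved that the height jump of the Ceresa cycle vanishes at a stable curve of genus $g$ exactly when the curve is tree-like or consists of two smooth rational curves meeting in $g+1$ points. By \cite[Corollary 13]{BP} and Theorem \ref{t.main}, these curves form the exact locus in $\overline{\mathcal M}_g$ over which the Hain--Reed metric extends continuously.

\subsection{Existence and Regularity}

On a singular compactification, Q\ref{Q1} has to be answered first.

\begin{theorem}\label{t.exist}
Suppose that $\bar S$ has rational singularities. Then Q\ref{Q1} has a positive answer near $p$ if and only if $\cl(\nu)\cup\cl(\omega)$ vanishes in $H^2(U\cap S,\Z(1))$ for some neighborhood $U$ of $p$.
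\end{theorem}
\begin{proof}
See \S\ref{s.exist}.
\end{proof}

The analytic input to Theorems \ref{t.main} and \ref{t.pair} is local. Let $\calV$ be an admissible biextension variation on $\Delta^{*r}$ with unipotent monodromy, monodromy logarithms $N_j$ and limit Hodge filtration $F_\infty$. Write
\[
 s_j=e^{2\pi iz_j},\qquad z_j=x_j+iy_j,\qquad N(y)=\sum_j y_jN_j .
\]
Let $\mu(y)$ be Pearlstein's homogeneous function, and let $ht(N(y),F_\infty,W)$ be the limit height. Both are recalled in \S\ref{s.biext}.

\begin{theorem}\label{t.exp}
There are constants $C,d$ and rational functions $h_k$, $h_{a,b}$ of $y$ such that, whenever $\rho:=\min_j y_j\ge C$,
\[
 h(\calV)(s)=\sum_{k\ge0}h_k(y)+\sum_{\substack{a,b\in\mathbb N^r\\ (a,b)\ne(0,0)}}h_{a,b}(y)\,s^a\bar s^b .
\]
The series converge absolutely and have the following properties.
\begin{enumerate}
\item[(i)] $h_0(y)=2\pi\mu(y)$ and $h_1(y)=ht(N(y),F_\infty,W)$. The first sum is the height of the nilpotent orbit of $\calV$.
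\item[(ii)] $h_k$ is homogeneous of degree $1-k$, and $|h_k(y)|\le C^k\rho^{1-k}$ for $k\ge1$.
\item[(iii)] $|h_{a,b}(y)|\le C\prod_j y_j^{d(a_j+b_j)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \S\ref{s.reg}.
\end{proof}

No condition is imposed on the ratios $y_i/y_j$. Let $\mu_j$ be the value of $\mu$ at the $j$-th unit vector. The metric of $\Lcan$ is described by the function $\bar h(\calV)=h(\calV)+\sum\mu_j\log|s_j|$. Since $h(t)(\nu,\omega)=\sum t_j\mu_j-\mu(t)$ by \cite[Theorem 22]{BP}, we obtain the explicit form of both obstructions.

\begin{corollary}\label{c.nc}
Uniformly as $s\to0$,
\[
 \bar h(\calV)(s)=-2\pi\,h(y)(\nu,\omega)+ht(N(y),F_\infty,W)+O(1/\rho).
\]
The metric of $\Lcan$ extends continuously to $0$ if and only if, on $\R^r_{>0}$, the function $h(t)(\nu,\omega)$ vanishes and $ht(N(t),F_\infty,W)$ is constant.
\end{corollary}

\subsection{Related Work}
The one-variable theory is due to Lear \cite{Lear}, Pearlstein \cite{Pe06} and Brosnan--Pearlstein \cite{BP}. For abelian varieties, Burgos Gil, Holmes and de Jong \cite{BHJ} proved that $h(\calV)-2\pi\mu(y)$ is bounded, and observed that it need not extend continuously. See also \cite{ABGF}. Kato, Nakayama and Usui study degenerating heights through spaces of $\mathrm{SL}_2$-orbits \cite{KNU4}. In geometric one-parameter families, limit heights are identified with heights of boundary biextensions in \cite{BJS,GS}. Lemma \ref{l.flat} uses an abstract identification of this kind.

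The norm $\max_k|N(y)^kv|$, and the idea of controlling it through a bound on $N^+$, come from Schnell's work on N\'eron models \cite{Sch}. The case $\kappa=0$ of Theorem \ref{t.key} is essentially his. We give a proof which also covers the stronger norm needed for the modulus of continuity. Proposition \ref{p.bounded} also follows from the convergence theorems for gradings in \cite{KNU,BP13}.

\section{Biextensions and Nilpotent Orbits}\label{s.biext}

In \S\S\ref{s.biext}--\ref{s.reg} the coefficients are real. Every vector space carries a fixed hermitian norm $|\cdot|$, invariant under conjugation. The letter $C$ denotes constants independent of $s$, $y$ and $t$.

\subsection*{Heights}
Let $V$ be a real vector space with a filtration $W_{-2}\subset W_{-1}\subset W_0=V$, where $W_{-2}=\R e_{-2}$ and $W_{-1}$ is the kernel of a surjection $\epsilon:V\to\R$. Put $H=\Gr^W_{-1}$ and $\eta(v)=\epsilon(v)e_{-2}$. Let $\mathfrak a$ be the algebra of those $X\in\End V_\CC$ with $\epsilon X=0$ and $Xe_{-2}=0$. Then $X\eta=\eta X=0$ for $X\in\mathfrak a$.

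We call $F$ a \emph{biextension} if $(F,W)$ is a mixed Hodge structure. Its height is the real number $h(F)$ for which $e^{-ih(F)\eta/2\pi}F$ is split over $\R$. Thus there is a real vector $e_F$ with $\epsilon(e_F)=1$ such that
\[
 F^0=\CC v_F\oplus P,\qquad v_F=e_F+\frac{ih(F)}{2\pi}e_{-2},\qquad P=F^0\cap W_{-1}.
\]
The vector $v_F$ is the only element of $F^0\cap\epsilon^{-1}(1)$ with imaginary part in $W_{-2}$. In the decomposition
\[
 V_\CC=\CC e_F\oplus P\oplus\bar P\oplus\CC e_{-2},
\]
let $\Pi_F$ be the projection onto $P$, and let $\lambda_F\in V^*$ be the coefficient of $e_{-2}$. For the dual biextension on $V^*(1)$, the role of $e_F$ is played by $\lambda_F$. If $u\in\CC$, and $g$ is a real automorphism with $\epsilon g=\epsilon$ and $ge_{-2}=ce_{-2}$, then
\begin{equation}\label{e.rules}
 h(e^{u\eta}F)=h(F)+2\pi\Im u,\qquad v_{gF}=gv_F,\qquad h(gF)=c\,h(F).
\end{equation}

\begin{lemma}\label{l.formula}
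Let $F$ and $F'=(1+X)F$ be biextensions, where $X\in\mathfrak a$ and $1+X$ is invertible. Put $\Xi=X\Pi_F+\bar X\bar\Pi_F$. Suppose that $1+\Xi$ is invertible, and let $w=(1+\Xi)^{-1}(X-\bar X)e_F$. Then
\[
 h(F')=h(F)-i\pi\lambda_F(w),\qquad v_{F'}=(1+X)(v_F-\Pi_Fw).
\]
\end{lemma}
\begin{proof}
Since $\epsilon(w)=0$, we have $w=\Pi_Fw+\bar\Pi_Fw+\lambda_F(w)e_{-2}$. Put
\[
 a=(1+X)(v_F-\Pi_Fw)\in F'^0,\qquad b=(1+\bar X)(\bar v_F+\bar\Pi_Fw)\in\overline{F'^0}.
\]
Using $(X-\bar X)e_F=w+\Xi w$, we find
\[
 a-b=\Bigl(\frac{ih(F)}{\pi}+\lambda_F(w)\Bigr)e_{-2}.
\]
So $a-\bar b$ lies in $F'^0\cap W_{-1}$ and is purely imaginary modulo $W_{-2}$. As $H$ has weight $-1$, this forces $a-\bar b\in F'^0\cap W_{-2}=0$. Hence $a=v_{F'}$, and the displayed difference computes $h(F')$.
\end{proof}

In particular, if $g(u)$ is a path in $1+\mathfrak a$ with $g(0)=1$, then
\begin{equation}\label{e.deriv}
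 \frac{d}{du}h(g(u)F)\Big|_{u=0}=2\pi\,\lambda_F\bigl((\Im g'(0))\,e_F\bigr).
\end{equation}

\subsection*{Curvature}
For a normal function $\nu$, let $e_\nu$ be the real section of $F^0\calV_\nu$ which lifts $1$. We use the following local facts from \cite[\S7]{HR} and \cite[Theorem 13.1 and its proof]{Ha13}. If $\calV$ has type $(\nu,\nu'^\vee)$, then
\begin{equation}\label{e.curv}
 i\partial\bar\partial h(\calV)=c_0\,Q(\nabla e_\nu\wedge\nabla e_{\nu'})
\end{equation}
for a universal constant $c_0\ne0$. The right side is symmetric and bilinear in $(\nu,\nu')$. For $\nu'=\nu$ it is semi-definite, and it vanishes identically only if $\nabla e_\nu=0$. With the signs of \cite{BP}, the height is then plurisubharmonic.

\subsection*{Local Normal Form}
Let $\calV$ be an admissible biextension variation on $\Delta^{*r}$ with unipotent monodromy. Some of the $N_j$ may vanish. Near the origin its period map has the form
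\begin{equation}\label{e.lnf}
 F(z)=e^{N(z)}e^{\Gamma(s)}F_\infty,\qquad \Gamma(0)=0,\qquad [N_j,\Gamma|_{s_j=0}]=0,
\end{equation}
with $\Gamma$ holomorphic \cite{Pe00,HP}. Let $M$ be the relative weight filtration, and write $F_\infty=e^{i\delta}\tilde F$ for Deligne's splitting of $(F_\infty,M)$ \cite[(2.20)]{CKS}. This splitting is functorial, and $\delta$ commutes with every $N_j$. The operators $N_j$, $\Gamma(s)$ and $\delta$ lie in $\mathfrak a$.

Let $I^{a,b}$ be the bigrading of the $\R$-split structure $(\tilde F,M)$, and let $\tilde Y$ act on $I^{a,b}$ as $a+b$. Each $N_j$ has type $(-1,-1)$. Moreover $\delta=\sum_{m\ge2}\delta_m$, where $[\tilde Y,\delta_m]=-m\delta_m$ and $[N_j,\delta_m]=0$.

\subsection*{The Split Orbit}
For $t\in\R^r_{>0}$, the map $N(t):I^{0,0}H\to I^{-1,-1}H$ is an isomorphism. So there is a unique $e_t\in I^{0,0}$ with $\epsilon(e_t)=1$ and $N(t)e_t\in W_{-2}$. Likewise, there is a unique functional $\lambda_t$ with $\lambda_t(e_{-2})=1$ which kills $N(t)W_{-1}$ and every $I^{a,b}$ other than $I^{-1,-1}$. Both are real, and both are rational and homogeneous of degree $0$ in $t$. They give a decomposition of $(\tilde F,M)$,
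\begin{equation}\label{e.dec}
 V=\R e_t\oplus(\ker\epsilon\cap\ker\lambda_t)\oplus\R e_{-2}\cong\R\oplus H\oplus\R .
\end{equation}
In it, $N(t)=N_0(t)+\mu(t)\eta$, where $N_0(t)=0\oplus N(t)|_H\oplus0$. This decomposition is the grading $Y(N(t),F_\infty,W)$ of \cite{BP}. So \cite[Remark 20, Definition 70]{BP} read
\begin{equation}\label{e.muht}
 \mu(t)=\lambda_t(N(t)e_t),\qquad ht(N(t),F_\infty,W)=2\pi\lambda_t(\delta e_t).
\end{equation}

Since $e^{iN(t)}\tilde F$ induces a Hodge structure on $H$ \cite[(3.12)]{CKS}, the filtration $F_t=e^{iN_0(t)}\tilde F$ is a biextension. It has $h(F_t)=0$, $e_{F_t}=e_t$ and $\lambda_{F_t}=\lambda_t$. We write $\Pi_t=\Pi_{F_t}$.

We say that $\calV$ has \emph{split monodromy} if there are $e^0\in V$ and $\lambda^0\in V^*$ with
\[
 \epsilon(e^0)=\lambda^0(e_{-2})=1,\qquad N_je^0=0,\qquad \lambda^0N_j=0\quad\text{for all }j.
\]
In this case $e_t$ and $\lambda_t$ are Hodge components of $e^0$ and $\lambda^0$. So they are independent of $t$ and are killed by every $N_j$, and $\mu=0$.

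\section{Norm Estimates}\label{s.norm}

Let $(N_1,\dots,N_r;\tilde F)$ be a nilpotent orbit of weight $-1$ on $H$ whose limit is split over $\R$. Let $Y$ act on $I^{a,b}$ as $a+b+1$. For $t\in\R^r_{>0}$ there is a unique $\mathrm{sl}_2$-triple $(N(t),Y,N^+(t))$, with $[N^+(t),N(t)]=Y$. The operator $N^+(t)$ is real of type $(1,1)$. It is the unique solution of a linear system, so it is rational and continuous in $t$.

Fix $\kappa\in\{0,1\}$, and define
\begin{equation}\label{e.norm}
 \|v\|_t=\max_{k\ge0}\,\max_L\,|LN(t)^kv|,
\end{equation}
where $L=1$ if $\kappa=0$, and $L\in\{1,t_1N_1,\dots,t_rN_r\}$ if $\kappa=1$. We use the same symbol for the operator norm. The following properties are immediate.
\begin{itemize}
\item[---] $\|N(t)\|_t\le1$.
\item[---] If $X$ commutes with all $N_j$, then $\|X\|_t\le|X|$.
\item[---] If $X$ is fixed and $[X,N_j]=cN_j$ for all $j$, then $\|X\|_t\le C$.
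\end{itemize}

\begin{lemma}\label{l.inverse}
Let $(N,Y,N^+)$ be an $\mathrm{sl}_2$-triple on a normed space of dimension $n$, with $\|N\|,\|N^+\|\le c$. There is a constant $c'=c'(n,c)$ such that:
\begin{enumerate}
\item[(a)] some operator $R$ satisfies $NRN=N$ and $\|R\|\le c'$;
\item[(b)] $\|X\|\le c'\|[N,X]\|$ whenever $[Y,X]=2X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $N^+N$ is semisimple with kernel $\ker N$, and its eigenvalues lie in a finite set depending only on $n$. Choose a polynomial $f$ with $f(x)=1/x$ at the non-zero elements of this set, and put $R=f(N^+N)N^+$. This proves (a). The projection $RN$ is the identity on vectors of positive weight. Applying this to the adjoint representation proves (b).
\end{proof}

We need the following part of the $\mathrm{SL}_2$-orbit theorem \cite[(4.20)]{CKS}. Let $0<k<r$, and let $B$ be a positive linear combination of $N_{k+1},\dots,N_r$. Let $F'$ be the $\mathrm{sl}_2$-splitting of the limit of the nilpotent orbit $(N_1,\dots,N_k;e^{iB}\tilde F)$.
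\begin{enumerate}
\item[(S1)] $(N_1,\dots,N_k;F')$ is a nilpotent orbit with $\R$-split limit. Its grading $Y'$ commutes with $Y$.
\item[(S2)] $B=\sum_{m\ge0}B_m$ with $[Y',B_m]=-mB_m$, and there is an $\mathrm{sl}_2$-triple $(B_0,Y-Y',B_0^+)$ commuting with $Y'$.
\end{enumerate}
For $j\le k$, the operator $N_j$ has degree $-2$ for both $Y$ and $Y'$. So it commutes with each $B_m$ and with $Y-Y'$, and therefore also with $B_0^+$.

\begin{theorem}\label{t.key}
For $\kappa=0$ and for $\kappa=1$, the norm $\|N^+(t)\|_t$ is bounded on $[1,\infty)^r$.
\end{theorem}
\begin{proof}
We first reduce to the case $\min t_j=1$. Suppose that $t=\rho t'$ with $\rho\ge1$, and that the bound holds at $t'$. Write $N=N(t)$ and $N^+=N^+(t)=\rho^{-1}N^+(t')$. Each $L$ has degree at most one in $t$, so
\[
 |LN^+w|\le C\|w\|_{t'}\le C\|w\|_t .
\]
Taking $w=N^kv$ and using $N^kN^+=N^+N^k-k(Y+k-1)N^{k-1}$, we obtain the bound at $t$.

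We now use induction on $r$. Suppose that $\|N^+(t)\|_t\to\infty$ along a sequence with $\min t_j=1$. Pass to a subsequence and renumber, so that $t_j\to\infty$ for $j\le k$ while $t_j$ converges for $j>k$. Then $k<r$, and $k>0$ by continuity. Put
\[
 A=\sum_{j\le k}t_jN_j,\qquad B(t)=\sum_{j>k}t_jN_j,\qquad B=\lim B(t),
\]
and apply (S1) and (S2). Let $(A,Y',A^+)$ be the triple of the $k$-variable orbit. By uniqueness of $A^+$, it commutes with $(B_0,Y-Y',B_0^+)$.

Let $\Lambda\ge1$ be a constant, to be chosen below. Let $\|\cdot\|'$ be the norm \eqref{e.norm} of the $k$-variable orbit at the point $(t_1,\dots,t_k)/\Lambda$. Far enough along the sequence, this point lies in $[1,\infty)^k$. By induction, the triple
\[
 (A/\Lambda+B_0,\ Y,\ \Lambda A^++B_0^+)
\]
is then bounded for $\|\cdot\|'$, independently of $\Lambda$. Lemma \ref{l.inverse} gives a constant $C_1$, independent of $\Lambda$, such that
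\begin{equation}\label{e.lower}
 \|X\|'\le C_1\|[A/\Lambda+B_0,X]\|'\qquad\text{if }[Y,X]=2X.
\end{equation}

Put $g=\Lambda^{Y'/2}$. Then $gN(t)g^{-1}=A/\Lambda+B_0+\Theta$, where
\[
 \Theta=\sum_{m\ge1}\Lambda^{-m/2}B_m+g(B(t)-B)g^{-1}.
\]
As $\Theta$ commutes with $N_1,\dots,N_k$, we have $\|\Theta\|'\le|\Theta|$. Fix $\Lambda$ so large that eventually $|\Theta|\le1/(4C_1)$. The operator $X=gN^+(t)g^{-1}$ satisfies $[Y,X]=2X$ and $[X,gN(t)g^{-1}]=Y$. So \eqref{e.lower} gives
\[
 \|X\|'\le C_1\|Y\|'+\tfrac12\|X\|',
\]
and $\|X\|'$ is bounded. Since $g^{\pm1}$ are fixed polynomials in $Y'$, the norm $\|N^+(t)\|'$ is bounded too.

Finally, $N(t)=\Lambda(A/\Lambda)+B(t)$, and the operators $t_jN_j$ with $j>k$ are bounded. By the binomial theorem, $\|\cdot\|'$ and $\|\cdot\|_t$ are uniformly equivalent along the sequence. This is a contradiction.
\end{proof}

\begin{corollary}\label{c.proj}
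Let $\Pi(t)$ be the projection of $H_\CC$ onto $e^{iN(t)}\tilde F^0$ along its conjugate. Then $\Pi(t)$ is rational in $t$, and $\|\Pi(t)\|_t$ is bounded on $[1,\infty)^r$.
\end{corollary}
\begin{proof}
We omit $t$ from the notation. Put
\[
 c=e^{iN}e^{\frac i2N^+}=e^{-iN}e^{-\frac i2N^+}w,\qquad w=e^{\frac i2N^+}e^{2iN}e^{\frac i2N^+}.
\]
The element $w$ is the image of an antidiagonal matrix of $\mathrm{SL}_2(\CC)$. It reverses $Y$ and preserves $a-b$, so it maps $I^{a,b}$ to $I^{-b-1,-a-1}$. Since $N^+$ preserves $\tilde F^0$ and its conjugate,
\[
 c\Bigl(\bigoplus_{a\ge0}I^{a,b}\Bigr)=e^{iN}\tilde F^0,\qquad
 c\Bigl(\bigoplus_{a<0}I^{a,b}\Bigr)=e^{-iN}\overline{\tilde F^0}.
\]
Hence $\Pi=c\,\Pi_0c^{-1}$, where $\Pi_0$ is the projection onto $\bigoplus_{a\ge0}I^{a,b}$ defined by the bigrading. The operators $c^{\pm1}$ are bounded by Theorem \ref{t.key}. Also $\Pi_0$ is a polynomial in the operator $X$ which acts on $I^{a,b}$ as $a$, and $[X,N_j]=-N_j$. So $\Pi_0$ is bounded as well.
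\end{proof}

We return to the biextension variation of \S\ref{s.biext}.

\begin{proposition}\label{p.bounded}
The norms $|e_t|$ and $|\lambda_t|$ are bounded on $\R^r_{>0}$.
\end{proposition}
\begin{proof}
By duality it suffices to treat $e_t$. We work in $V_\nu=V/W_{-2}$. If $A$ is a non-negative combination of the $N_j$, then the relative weight filtration of $A$ exists \cite{Ka}. So $A$ maps a suitable lift of $1$ into $W(A|_H)_{-1}\subset AH$. Hence $AV_\nu=AH$.

We may assume that $t_1\ge\dots\ge t_r$. Put $A_k=\sum_{j\le k}(t_j/t_k)N_j$ and $A_0=0$. We construct bounded vectors $v_k\in V_\nu$ with $\epsilon(v_k)=1$ and $A_kv_k=0$, starting from a fixed $v_0$. Given $v_{k-1}$, we have $A_k^lv_{k-1}=N_k^lv_{k-1}$ for all $l$. So $w=A_kv_{k-1}\in A_kH$ is bounded for the norm $\max_l|A_k^lw|$. By (S1), Theorem \ref{t.key} with $\kappa=0$ applies to $N_1,\dots,N_k$. Let $R$ be the operator given by Lemma \ref{l.inverse}(a) for $A_k$, and put $v_k=v_{k-1}-Rw$.

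The $(0,0)$-component of $v_r$ is the image of $e_t$ under the isomorphism $I^{0,0}V\to I^{0,0}V_\nu$. So $e_t$ is bounded.
\end{proof}

\section{Regularity Results}\label{s.reg}

Let $\calV$ be as in \eqref{e.lnf}. We take $\kappa=0$ in general, and allow $\kappa=1$ when the monodromy is split. Define $\|\cdot\|_t$ on $V_\CC$ by \eqref{e.norm}, with $N_0(t)$ in place of $N(t)$. By Proposition \ref{p.bounded}, the isomorphism \eqref{e.dec} and its inverse are bounded. So Corollary \ref{c.proj} gives, for $t\in[1,\infty)^r$,
\begin{equation}\label{e.three}
 \|e_t\|_t\le C,\qquad |\lambda_t(v)|\le C\|v\|_t,\qquad \|\Pi_t\|_t\le C .
\end{equation}

For $X,X'\in\mathfrak a$ put
\[
 \Phi_t(X,X')=-i\pi\,\lambda_t\bigl((1+X\Pi_t+X'\bar\Pi_t)^{-1}(X-X')e_t\bigr).
\]
By \eqref{e.three} there is an $\varepsilon>0$, independent of $t\in[1,\infty)^r$, such that $\Phi_t$ is holomorphic where $\|X\|_t,\|X'\|_t<\varepsilon$. On this set,
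\begin{equation}\label{e.Phi}
 |\Phi_t(X,X')|\le C(\|X\|_t+\|X'\|_t).
\end{equation}
For $c\in\R^\times$, the real operator $g=c^{\tilde Y}$ fixes $e_t$, satisfies $\lambda_tg=c^{-2}\lambda_t$, and maps $F_{c^2t}$ to $F_t$. Hence
\begin{equation}\label{e.scale}
 \Phi_{c^2t}(X,X')=c^2\,\Phi_t(gXg^{-1},gX'g^{-1}).
\end{equation}

Now let $1\le\rho\le\min_jy_j$ and $t=y/\rho$. For $\sigma\in\CC^r$ near $0$, define
\[
 G(y,\sigma)=\Ad(e^{iN(y)})e^{\Gamma(\sigma)},\qquad
 1+X(y,\sigma)=\Ad(\rho^{\tilde Y/2})\bigl(G(y,\sigma)e^{i\delta}\bigr).
\]
Since $\delta$ commutes with $N(y)$, equation \eqref{e.lnf} becomes
\begin{equation}\label{e.reduce}
 e^{-N(x)}F(z)=e^{i\mu(y)\eta}\rho^{-\tilde Y/2}\bigl(1+X(y,s)\bigr)F_t .
\end{equation}

\begin{lemma}\label{l.small}
There are constants $C$, $d$, $\rho_0$ such that $\|X(y,\sigma)\|_t\le C/\rho$ whenever $\rho\ge\rho_0$ and $|\sigma_j|\le y_j^{-d}$ for all $j$.
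\end{lemma}
\begin{proof}
Put $\delta(\xi)=\sum_{m\ge2}\xi^m\delta_m$. This operator commutes with $\eta$ and with all $N_j$, so
\begin{equation}\label{e.delta}
 \|e^{\pm i\delta(\xi)}-1\|_t\le C|\xi|^2\qquad(\xi\in\CC,\ |\xi|\le1).
\end{equation}
As $\Ad(\rho^{\tilde Y/2})\delta=\delta(\rho^{-1/2})$, this takes care of the factor $e^{i\delta}$.

Group the monomials in the Taylor series of $e^\Gamma$ according to the set $J$ of variables that they involve:
\begin{equation}\label{e.group}
 e^{\Gamma(\sigma)}=1+\sum_{J\ne\emptyset}G_J(\sigma)\prod_{j\in J}\sigma_j .
\end{equation}
Each $G_J$ is holomorphic with values in $\mathfrak a$. By \eqref{e.lnf} it commutes with $N_j$ for $j\notin J$. The same is then true of $G'_J=\Ad(\rho^{\tilde Y/2}e^{iN(y)})G_J$.

On $\mathfrak a$ we have $\ad N_0(t)=\ad N(t)$. By the Leibniz rule, $\|G'_J\|_t$ is therefore at most a constant times the largest of the numbers
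\[
 |(\ad N(t))^kG_J'|,\qquad |[t_jN_j,(\ad N(t))^kG_J']|.
\]
Only the $N_j$ with $j\in J$ contribute to these expressions, and $\rho,t_j\le y_j$. So $\|G'_J\|_t\le C\prod_{j\in J}y_j^{d-1}$ for some $d\ge1$. With this $d$, the term indexed by $J$ contributes at most $C/\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.exp}]
Take $\kappa=0$ and $\rho=\min_jy_j$, with $\rho$ large. By Lemma \ref{l.small} and \eqref{e.Phi}, the function
\[
 \Psi_y(\sigma,\sigma')=\rho\,\Phi_t\bigl(X(y,\sigma),\overline{X(y,\bar\sigma')}\bigr)
\]
is holomorphic and bounded by $C$ on the polydisk $|\sigma_j|,|\sigma'_j|\le y_j^{-d}$. Also $|s_j|=e^{-2\pi y_j}\le\frac12y_j^{-d}$. So \eqref{e.reduce}, \eqref{e.rules} and Lemma \ref{l.formula} give
\[
 h(\calV)(s)=2\pi\mu(y)+\Psi_y(s,\bar s).
\]
Let $h_{a,b}(y)$ be the Taylor coefficients of $\Psi_y$. Cauchy's inequalities give (iii). By \eqref{e.scale}, the formula for $\Psi_y$ remains valid with $(\rho,t)$ replaced by $(1,y)$. So the $h_{a,b}$ are rational in $y$. Setting $\Gamma=0$ shows that $2\pi\mu(y)+\Psi_y(0,0)$ is the height of the nilpotent orbit.

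It remains to expand $\Psi_y(0,0)=\rho f_t(\rho^{-1/2})$, where
\[
 f_t(\xi)=\Phi_t\bigl(e^{i\delta(\xi)}-1,\ e^{-i\delta(\xi)}-1\bigr).
\]
By \eqref{e.Phi} and \eqref{e.delta}, the function $f_t$ is holomorphic and bounded on a disk about $0$, uniformly in $t\in[1,\infty)^r$. By \eqref{e.scale}, $f_{c^2t}(\xi)=c^2f_t(\xi/c)$. Taking $c=-1$ shows that $f_t$ is even. Thus
\[
 f_t(\xi)=\sum_{k\ge1}h_k(t)\xi^{2k},\qquad |h_k(t)|\le C^k\quad\text{on }[1,\infty)^r,
\]
and $h_k$ is homogeneous of degree $1-k$. Each $h_k(t)$ is a polynomial in the entries of $e_t$, $\lambda_t$, $\Pi_t$ and $\bar\Pi_t$, so it is rational. We obtain $\Psi_y(0,0)=\sum_{k\ge1}h_k(y)$ and (ii). Finally,
\[
 h_1(t)=2\pi\lambda_t(\delta_2e_t)=2\pi\lambda_t(\delta e_t),
\]
which is the limit height by \eqref{e.muht}.
\end{proof}

\begin{proposition}\label{p.holder}
If $\calV$ has split monodromy, then near the origin
\begin{equation}\label{e.grad}
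 \Bigl|\frac{\partial h(\calV)}{\partial x_j}\Bigr|+\Bigl|\frac{\partial h(\calV)}{\partial y_j}\Bigr|\le\frac{C}{y_j^2}.
\end{equation}
Consequently $h(\calV)$ extends to a log-H\"older function near $0\in\Delta^r$. Its value at $0$ is $2\pi\lambda_t(\delta e_t)$.
\end{proposition}
\begin{proof}
Take $\kappa=1$, and let $\rho$ be a large \emph{constant}. Put $F=e^{-N(x)}F(z)$. Since $\mu=0$, equation \eqref{e.reduce} says that $\rho^{\tilde Y/2}F=(1+X(y,s))F_t$. By Lemmas \ref{l.formula} and \ref{l.small} and by \eqref{e.three}, the vector $\rho^{\tilde Y/2}v_F$ is bounded for $\|\cdot\|_t$. Take real parts, and apply the same argument to the dual variation. This gives
\[
 |e_F|,\ |\lambda_F|\le C,\qquad |N_je_F|,\ |\lambda_FN_j|\le C/y_j .
\]
Choose a fixed operator $R_j$ with $N_j=N_jR_jN_j$. Then
\[
 |\lambda_F(N_je_F)|=|(\lambda_FN_j)R_j(N_je_F)|\le C/y_j^2 .
\]

Now $F=gF_\infty$ with $g=e^{iN(y)}e^{\Gamma(s)}$. Differentiating \eqref{e.group} in $x_j$ or $y_j$ leaves only the terms with $j\in J$, and $G(y,s)\to1$ as $s\to0$. Hence
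\[
 \frac{\partial g}{\partial x_j}g^{-1}=O(|s_j|y_j^d),\qquad
 \frac{\partial g}{\partial y_j}g^{-1}=iN_j+O(|s_j|y_j^d).
\]
Since $h(\calV)=h(F)$, formula \eqref{e.deriv} gives \eqref{e.grad}.

To obtain the modulus of continuity, vary one coordinate at a time. Let $\theta=|s_j-s'_j|$ be small. If $|s_j|\ge\theta^{1/2}$, integrate \eqref{e.grad} along the segment from $s_j$ to $s_j'$. The height changes by $O(\theta^{1/2})$. Otherwise both points have modulus at most $2\theta^{1/2}$, and we join them by a radial segment and a circular arc. The height then changes by $O(1/|\log\theta|)$. The value at $0$ is given by Theorem \ref{t.exp}.
\end{proof}

\section{Existence of Biextensions}\label{s.exist}

We return to the setting of the introduction. A \emph{mixed extension} on an open subset of $S$ is a filtered integral local system $\mathbb V$, together with compatible identifications of $\mathbb V/W_{-2}$ and $W_{-1}\mathbb V$ with the local systems of $\nu$ and $\omega$. By Grothendieck \cite[IX.9.3]{SGA}, a mixed extension exists if and only if $\cl(\nu)\cup\cl(\omega)$ vanishes on that open set. The isomorphism classes then form a torsor under $H^1(-,\Z(1))$. So Theorem \ref{t.exist} follows from the next result.

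\begin{proposition}\label{p.exist}
Suppose that $\bar S$ has rational singularities, and let $\mathbb V$ be a mixed extension on $U\cap S$, where $U$ is a neighborhood of $p$. After shrinking $U$, the local system $\mathbb V$ underlies an admissible biextension variation of type $(\nu,\omega)$.
\end{proposition}
\begin{proof}
Take $U$ Stein, with a resolution $\pi_0:T_0\to U$ which is an isomorphism over $S$ and for which $D_0=\pi_0^{-1}(U\setminus S)$ is a normal crossing divisor. Then $H^1(T_0,\calO)=0$. For $\Omega$ open in $T_0$, let $\mathcal P(\Omega)$ be the set of Hodge filtrations on $\mathbb V|_{\Omega\setminus D_0}$ which induce those of $\nu$ and $\omega$ and define a variation admissible relative to $\Omega$. It suffices to show that the sheaf $\mathcal P$ is a torsor under $\calO_{T_0}$, acting by $F\mapsto e^{f\eta}F$.

Let $\Omega$ be a small polydisk. By \cite[Theorem 81, Corollary 177]{BP}, the admissible biextension variations of type $(\nu,\omega)$ on $\Omega\setminus D_0$ form a non-empty torsor under the meromorphic functions on $\Omega$ that are units off $D_0$. Multiplying by a monomial changes the underlying mixed extension by an arbitrary element of $H^1(\Omega\setminus D_0,\Z(1))$. So $\mathcal P(\Omega)$ is non-empty.

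Two elements of $\mathcal P(\Omega)$ differ by $e^{f\eta}$ for a unique $f\in\calO(\Omega\setminus D_0)$. As sections of $\calL$ they differ by $e^{2\pi if}$, which is therefore a monomial times a unit. Since $f$ is single-valued, the monomial is trivial, and $f$ is holomorphic on $\Omega$.
\end{proof}

\section{Boundary Values}\label{s.boundary}

Let $\bar S$ be normal and $p\in\bar S\setminus S$. For a small neighborhood $U$ of $p$, there is a proper surjection $\pi:T\to U$ from a manifold with the following properties.
\begin{itemize}
\item[---] $\pi$ is a finite \'etale cover over $U\cap S$.
\item[---] $D=\pi^{-1}(U\setminus S)$ is a simple normal crossing divisor, and $E=\pi^{-1}(p)$ is a union of projective components of $D$.
\item[---] The local monodromy of $\pi^*\calH$ along $D$ is unipotent.
\end{itemize}
To construct it, take the cover of $U\cap S$ which trivializes $\calH_\Z/3$. Extend it to a finite normal cover of $U$ by the Grauert--Remmert theorem, blow up the points over $p$, and apply Hironaka's theorem. The last property holds because a quasi-unipotent integral matrix congruent to $1$ modulo $3$ is unipotent.

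\begin{proof}[Proof of Theorem \ref{t.pair}]
If $h(\calV)$ is bounded, then every $\mu_\phi$ vanishes and every $c_\phi$ is a limit value. Conversely, suppose that every $\mu_\phi$ vanishes. Choose coordinates adapted to $D$ at a point $q\in E$, and apply Theorem \ref{t.exp} to $\pi^*\calV$. For $m\in\Z^r_{>0}$, the test curve $\phi(u)=\pi(u^{m_1},\dots,u^{m_r})$ has $\mu_\phi=\mu(m)$ and $c_\phi=h_1(m)$. So $\mu=0$, and near $q$
\[
 h(\pi^*\calV)(s)=h_1(y)+O(1/\rho).
\]
The function $h_1$ is bounded, continuous and homogeneous of degree $0$. So all of its values are limits of numbers $c_\phi$. Since $\pi$ is proper, any sequence in $S$ tending to $p$ has a subsequence which lifts to a sequence tending to some $q\in E$. The theorem follows.
\end{proof}

\begin{theorem}\label{t.nonsing}
Suppose that $\bar S$ has rational singularities and that $\sing_p(\nu)=\sing_p(\omega)=0$. Then, for some $m>0$ and some neighborhood $U$ of $p$, there is an admissible biextension variation $\calV$ of type $(m\nu,m\omega)$ on $U\cap S$ whose height extends to a log-H\"older function on $U$. If $\bar S$ is smooth, $\calV$ generates $\Lcan^{\otimes m^2}$.
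\end{theorem}
\begin{proof}
After passing to multiples, we may assume that the integral local systems of $\nu$ and $\omega$ split over $U\cap S$. Apply Proposition \ref{p.exist} to $\mathbb V=\Z\oplus\calH_\Z\oplus\Z(1)$ to obtain $\calV$, and keep the resolution $\pi_0:T_0\to U$ of that proof. Near any point of $T_0$, the monodromy of $\calV$ becomes unipotent and split after extracting roots of the coordinates. By Proposition \ref{p.holder}, the height is log-H\"older on this cover. Extracting roots changes logarithms of small distances by a bounded factor, for suitably chosen lifts. So $h(\calV)$ extends to a log-H\"older function $\varphi$ on $T_0$.

We claim that $\varphi$ is constant on the fibers of $\pi_0$, which are compact and connected. If $\omega=\nu^\vee$, then $\varphi$ is continuous on $T_0$ and plurisubharmonic off $D_0$. So it is plurisubharmonic on $T_0$, and the claim is the maximum principle. In this case we denote the function by $\varphi_\nu$. In general, after passing to further multiples, $\omega=\nu'^\vee$ for some $\nu'$ whose local system splits. By \eqref{e.curv}, the continuous function
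\[
 2\varphi-\varphi_{\nu+\nu'}+\varphi_\nu+\varphi_{\nu'}
\]
is pluriharmonic off $D_0$, hence on $T_0$. So it is also constant on the fibers, and the claim follows.

Thus $\varphi$ descends to $U$. Let $a,b$ lie in a fixed compact subset of $T_0$, and put $\theta=|\pi_0(a)-\pi_0(b)|$. Apply the \L ojasiewicz inequality to $T_0\times_UT_0\subset T_0\times T_0$. It gives points $a',b'$ in a common fiber, within distance $C\theta^\alpha$ of $a$ and $b$ respectively, for a constant $\alpha>0$. Hence $|\varphi(a)-\varphi(b)|\le C/|\log\theta|$ for small $\theta$.

Finally, $\mu_\phi=0$ for every test curve in $U$, because the height is locally bounded. On a smooth $\bar S$, this makes $\calV$ a generator of the canonical extension \cite[Theorem 233, Remark 234]{BP}.
\end{proof}

\section{Singularities of Normal Functions}\label{s.sing}

\begin{theorem}\label{t.converse}
On any normal space $\bar S$, condition \textup{(b)} of Theorem \ref{t.main} implies that $\sing_p(\nu)=0$.
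\end{theorem}

Let $\sigma$ be a section of $\calL(\nu,\nu^\vee)^{\otimes m}$ as in (b). We pull everything back to the manifold $T$ of \S\ref{s.boundary}, and put $\varphi=-\frac1m\log|\sigma|$. We first split the local system of $\nu$ near each point of $T$. We then show that canonical choices of these splittings glue along $E$.

\begin{lemma}\label{l.local}
The normal function $\nu$ is non-singular at every point of $T$. Locally on $T$, the function $\varphi$ differs by a pluriharmonic function from the height of a rational biextension variation of type $(\nu,\nu^\vee)$ with split monodromy. In particular, $\varphi$ extends continuously to $T$ and is locally constant on $E$.
\end{lemma}
\begin{proof}
Let $\Omega$ be a small polydisk about $q\in T$, and choose an admissible biextension variation $\calV$ of type $(\nu,\nu^\vee)$ on $\Omega\setminus D$. Write $\sigma=f\calV^{\otimes m}$, so that $\log|f|=m(h(\calV)-\varphi)$. By Theorem \ref{t.exp}, \eqref{e.muht} and Proposition \ref{p.bounded}, this is $O(\sum y_j)$. So $f$ is a monomial times a unit. Restricting to disks transverse to $D$ shows that the exponents are $-m\mu_j$. Hence $\varphi-\bar h(\calV)$ is pluriharmonic on $\Omega$, and $\bar h(\calV)$ is bounded near $q$.

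By Corollary \ref{c.nc}, the pairing $h(t)(\nu,\nu^\vee)$ vanishes identically. By \cite[Corollary 13]{BP}, this is equivalent to $\sing_q(\nu)=0$. So, in a suitable rational splitting of $W$, we have $N_j=N_j|_H+\mu_j\eta$ for all $j$. Replace $N_j$ by $N_j-\mu_j\eta$ and $F(z)$ by $e^{-\sum\mu_jz_j\eta}F(z)$. The new variation has split monodromy and height $\bar h(\calV)$.

By Proposition \ref{p.holder}, $\varphi$ is continuous on $T$. It is therefore plurisubharmonic on $T$, and constant on each component of $E$.
\end{proof}

Let $j:T\setminus D\to T$ be the inclusion, and put $\calK=j_*\calH_\Q$ and $\calE=j_*\calV_{\nu,\Q}$. By Lemma \ref{l.local}, the sequence
\begin{equation}\label{e.seq}
 0\to\calK\to\calE\to\Q\to0
\end{equation}
is exact. Its stalks are the monodromy invariants in the limit mixed Hodge structures, and the stalks of $\calK$ have weights $\le-1$.

A \emph{stratum} is a connected component of the locus lying on a given set of components of $D$ and on no others. On a stratum $Z$, the sequence \eqref{e.seq} consists of variations of mixed Hodge structure, and $Q$ polarizes $\bar\calK=\Gr^M_{-1}\calK|_Z$. Thus $\calE|_Z/M_{-2}$ is a normal function $\bar\nu$ for $\bar\calK$.

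\begin{lemma}\label{l.flat}
If $Z\subset E$, then the class of $\bar\nu$ in $H^1(Z,\bar\calK)$ vanishes.
\end{lemma}
\begin{proof}
We show that the section $e_{\bar\nu}$ is flat, which is a local question. Let $\calV$ be the variation with split monodromy given by Lemma \ref{l.local}. Since it has type $(\nu,\nu^\vee)$, the polarization identifies $\calV/W_{-2}$ with $(W_{-1}\calV)^*(1)$. Choose rational invariants $e^0$ and $\lambda^0$ which correspond under this identification.

For $w\in Z$, let $e_w$, $\lambda_w$ and $\delta_w$ be the data $e_t$, $\lambda_t$ and $\delta$ of the limit at $w$. Write $K\subset H$ and $V'\subset V$ for the common kernels of the $N_j$. Then, for some $a(w)\in K$ and a fixed sign,
\begin{equation}\label{e.betti}
 e_w\equiv e^0+a(w)\bmod W_{-2},\qquad
 \lambda_w=\lambda^0\pm Q(a(w),\,\cdot\,)\ \text{ on }W_{-1}.
\end{equation}
As $K\subset M_{-1}H$ is orthogonal to $M_{-2}H$, we have $\lambda_w=\lambda^0$ on $M_{-2}V$. The functional $\lambda_w$ kills $M_{-3}V$ and induces a morphism of Hodge structures $\Gr^M_{-2}V\to\R(1)$. So the flat map $\lambda^0:M_{-2}V'\to\R(1)$ is a morphism of variations on $Z$.

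Let $\bar V$ be the quotient of $V'$ by the kernel of this morphism. It is a biextension variation on an open subset of $Z$, with graded pieces $\R$, $\bar\calK_\R$ and $\R(1)$. By functoriality of Deligne's splitting, its vectors $e_F$ and $\lambda_F$ are induced by $e_w$ and $\lambda_w$, and its height is $2\pi\lambda_w(\delta_we_w)$. By \eqref{e.betti} it has type $(\bar\nu,\bar\nu^\vee)$.

By Proposition \ref{p.holder}, the height of $\bar V$ is the restriction to $Z$ of the continuous extension of $h(\calV)$. By Lemma \ref{l.local}, this restriction is pluriharmonic. So \eqref{e.curv} gives $\nabla e_{\bar\nu}=0$.
\end{proof}

Suppose that $L$ is a real mixed Hodge structure with a surjection onto $\R(0)$ whose kernel has weights $\le-1$. Then $I^{0,0}$ of the $\delta$-splitting of $L$ contains a unique lift $e(L)$ of $1$. This lift is real, and it is preserved by morphisms over $\R(0)$. For $q\in E$ put $e(q)=e(\calE_{\R,q})$.

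\begin{lemma}\label{l.curve}
Let $f:\bar\Sigma\to E$ be a morphism from a connected smooth projective curve. Then $c\mapsto e(f(c))$ is a section of $f^{-1}\calE_\R$.
\end{lemma}
\begin{proof}
Let $Z$ be the stratum containing the image of the generic point, and let $\Sigma=f^{-1}(Z)$. We omit $f^{-1}$ from the notation. We use the following standard facts \cite{Ka,Sa,SZ}.
\begin{itemize}
\item[---] The variations $\calK$ and $\calE$ on $\Sigma$ are admissible. For $c\in\bar\Sigma\setminus\Sigma$, with a small punctured disk $\Delta^*_c$ about it, the map $\calE_{f(c)}\to H^0(\Delta_c^*,\calE)$ is a morphism of mixed Hodge structures.
\item[---] For an admissible variation $\mathcal A$ on $\Sigma$, there is a functorial exact sequence of mixed Hodge structures
\[
 \bigoplus_cH^0(\Delta^*_c,\mathcal A)\to H^1_{\mathrm c}(\Sigma,\mathcal A)\to H^1(\Sigma,\mathcal A)\to\bigoplus_cH^1(\Delta^*_c,\mathcal A).
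\]
If $\mathcal A$ has weights $\le k$, then the first term has weights $\le k$ and the second has weights $\le k+1$.
\item[---] $H^0(\Sigma,\mathcal A)$ is a constant subvariation of $\mathcal A$.
\end{itemize}

Let $\gamma\in H^1(\Sigma,\calK)$ be the class of \eqref{e.seq}. It vanishes on each $\Delta_c^*$, because \eqref{e.seq} is exact at $f(c)$. So it lifts to some $\tilde\gamma\in H^1_{\mathrm c}(\Sigma,\calK)$. By Lemma \ref{l.flat}, the image of $\tilde\gamma$ in $H^1_{\mathrm c}(\Sigma,\bar\calK)$ comes from $\bigoplus H^0(\Delta^*_c,\bar\calK)$, and therefore has weight $\le-1$. The group $H^1_{\mathrm c}(\Sigma,M_{-2}\calK)$ also has weights $\le-1$. By strictness, $\tilde\gamma$ has weight $\le-1$, and hence so does $\gamma$. But $\gamma$ is the image of $1$ under the connecting morphism $\Q(0)\to H^1(\Sigma,\calK)$. So $\gamma=0$.

Thus $L=H^0(\Sigma,\calE_\R)$ maps onto $\R(0)$, and the flat section $e(L)$ is defined. By functoriality, its value at $c\in\Sigma$ is $e(f(c))$. For $c\notin\Sigma$, both $e(L)$ and $e(f(c))$ map to $e(H^0(\Delta^*_c,\calE_\R))$.
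\end{proof}

\begin{proof}[Proof of Theorem \ref{t.converse}]
On a stratum $Z\subset E$, the vector $e(q)$ depends smoothly on $q$. The closure $\bar Z$ is smooth and projective, so every tangent vector of $Z$ is tangent to an algebraic curve. By Lemma \ref{l.curve}, $e(q)$ is flat along $Z$.

Now let $q\in\bar Z\setminus Z$, and extend $e(q)$ to a section of $\calE_\R$ over a small polydisk $\Omega$. The set $Z\cap\Omega$ is connected, and there is an irreducible curve in $\bar Z$ through $q$ which meets $Z$. By Lemma \ref{l.curve}, the extension agrees with $e(q')$ for all $q'\in Z\cap\Omega$.

So $q\mapsto e(q)$ is a section of $\calE_\R|_E$ which lifts $1$. Since $E$ is compact and $\pi$ is proper, it extends over $\pi^{-1}(U')$ for some neighborhood $U'$ of $p$. Therefore the real class of $\nu$ vanishes on a finite \'etale cover of $U'\cap S$, and hence on $U'\cap S$.
\end{proof}

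\section{Examples}

Let $V$ have the basis $e_0,a,b,e_{-2}$, with $W_{-1}=\langle a,b,e_{-2}\rangle$. For $\Im\tau>0$ and $u,v\in\CC$, put $F^1=0$, $F^{-1}=V_\CC$ and
\[
 F^0=\langle\, e_0+ub,\ \ a+\tau b+ve_{-2}\,\rangle .
\]
Then $v_F=e_0+ub-\frac{\Im u}{\Im\tau}(a+\tau b+ve_{-2})$, so
\begin{equation}\label{e.ell}
 h(F)=-2\pi\,\frac{\Im u\,\Im v}{\Im\tau}.
\end{equation}
Any holomorphic family of these filtrations is horizontal. The type is $(\nu,\nu^\vee)$ when $v=-u$.

\begin{example}\label{ex.sharp}
On $\Delta^*$ take $\tau=z$, $u=i$ and $v=-i$. The monodromy is split, and
\[
 h=\frac{2\pi}{y}=\frac{4\pi^2}{|\log|s||}.
\]
Another generator of $\Lcan$ changes this by a harmonic function. So the modulus of continuity in Theorem \ref{t.main} and the error term in Corollary \ref{c.nc} are optimal.
\end{example}

\begin{example}\label{ex.second}
On $\Delta^{*2}$ take $\tau=z_1+z_2$ and $v=z_1$, with $u$ constant. The monodromy is integral and independent of $u$. It is given by $N_1a=b+e_{-2}$ and $N_2a=b$, with the other basis vectors killed by both $N_j$. For non-zero $t\in\R^2_{\ge0}$, the operator $N(t)$ preserves the splitting $\R e_0\oplus\langle a,N(t)a\rangle\oplus\R e_{-2}$ of $W$. So the variation is admissible and $\mu=0$. It generates $\Lcan$, and its asymptotic height pairing vanishes. By \eqref{e.ell},
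\[
 h=-2\pi\,(\Im u)\,\frac{y_1}{y_1+y_2}.
\]
The metric extends continuously to the origin exactly when $u$ is real.
\end{example}

\begin{example}\label{ex.cone}
Let $\Sigma=G\backslash\mathfrak h$ be a compact Shimura curve. Here $G$ is torsion-free and of finite index in the group of norm one units of an order in an indefinite quaternion division algebra over $\Q$. The order defines a polarizable integral variation $\calH$ on $\Sigma$. Over $\R$, it is the orthogonal sum of two copies of the standard variation $\calH_1$, for which $F^0=\CC(a+\tau b)$.

The line bundle $\calH_1/F^0$ has negative degree. Its total space is the quotient of $\mathfrak h\times\CC$ by the action $(\tau,u)\mapsto(g\tau,u/(c\tau+d))$. Let $S$ be the complement of the zero section, and let $\bar S$ be the normal surface obtained by contracting that section to a point $p$. The tautological section of $\calH_1/F^0\subset\calH/F^0$ defines a normal function $\nu$ with $\cl(\nu)=0$. It is admissible, since it extends over the zero section.

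Suppose that condition (b) of Theorem \ref{t.main} held for a section $\sigma$ of $\calL^{\otimes m}$, and put $\varphi=-\frac1m\log|\sigma|$. By \eqref{e.curv} and \eqref{e.ell}, the function $\varphi-2\pi(\Im u)^2/\Im\tau$ is pluriharmonic for small $u\ne0$. It is locally bounded, so it extends pluriharmonically across $u=0$. Therefore
\[
 \psi(\tau):=\frac{\partial^2\varphi}{\partial u^2}(\tau,0)=-\frac{\pi}{\Im\tau}+(\text{a holomorphic function}).
\]
Since $\varphi$ is $G$-invariant, the form $\psi(\tau)\,d\tau$ descends to $\Sigma$. Its exterior derivative is a non-zero multiple of the area form, which contradicts Stokes' theorem. So Theorem \ref{t.main} fails on $\bar S$.

Theorem \ref{t.exist} fails here as well. An admissible biextension variation near $p$ would be a meromorphic section of $\calL$ with divisor $k\Sigma$. As $\deg\calL|_\Sigma=0$ and $\Sigma^2<0$, we would have $k=0$, and its height would be bounded.
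\end{example}

\end{document}
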